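# A short proof of the Amir–Yang theorem on trees in permutation wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amir and Yang proved that if inverted orbits grow at least like $n^\alpha$, then the Cayley graph of the permutation wreath product contains a spherically symmetric tree with intermediate branching number at least $\alpha$. Their proof rests on a selective loop-erasure algorithm for an infinite word. We give a half-page proof that uses no loop erasure and quotes no other result. Two short complements extend the theorem to lamp groups of order two, and its application to firefighting to all infinite finitely generated groups.

## 1. The theorem and what is new

### Trees

In an infinite, locally finite rooted tree $T$, let $E_n$ be the set of vertices at depth $n$, and let $|e|$ be the depth of the deeper endpoint of an edge $e$. The tree is *spherically symmetric* if the number of children of a vertex depends only on its depth. A *cutset* is a set of edges meeting every infinite ray from the root. (Requiring exactly one edge on each ray, as in [AY], changes nothing below.) The *intermediate branching number* is
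$$\operatorname{IBN}(T)=\sup\Big\{\lambda>0:\ \inf_{\pi\text{ cutset}}\ \sum_{e\in\pi}\exp(-|e|^\lambda)>0\Big\}.$$

### Wreath products

Let $A$ and $G$ be groups with generating sets $S_A$ and $S_G$, which as usual omit the identity. Let $G$ act on the right on a set $X$ with base point $x_0$. The group $W=A\wr_X G$ consists of the pairs $(f,g)$ with $g\in G$ and $f:X\to A$ finitely supported. The product is
$$(f,g)(f',g')=\big(x\mapsto f(x)f'(xg),\ gg'\big).$$
We identify $s\in S_G$ with $(1,s)$. We identify $a\in S_A$ with $(\delta_a,1)$, where $\delta_a$ equals $a$ at $x_0$ and $1$ elsewhere. (In [AY] our element $(f,g)$ has coordinates $(x\mapsto f(xg^{-1}),g)$. The group and its generators are the same.)

Call $\ell(g)=x_0g^{-1}$ the *lamp seen from* $g$. Right multiplication by a generator acts on $(f,g)$ as follows:

- $s\in S_G^{\pm1}$ replaces $g$ by $gs$;
- $a\in S_A$ multiplies the single value $f(\ell(g))$ by $a$.

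The *inverted orbit* of a word $w=s_1\cdots s_m$ over $S_G^{\pm1}$ is
$$\mathcal O(w)=\{x_0s_is_{i+1}\cdots s_m:\ 1\le i\le m\}.$$

**Theorem 1** (Amir–Yang [AY, Theorem 5.1]). *Let $\#S_A\ge2$ and $c,\alpha>0$. Suppose that for every $n\geq1$ there is a word $w_n$ of length $n$ with $\#\mathcal O(w_n)\ge cn^\alpha$. Then the Cayley graph of $(W,S_A\cup S_G)$ contains a spherically symmetric tree $T$ with $\operatorname{IBN}(T)\ge\alpha$.*

### Previous work

Bartholdi and Erschler [BE] showed how inverted orbits govern the growth of $W$. The only earlier proof of Theorem 1 that I know is that of Amir and Yang. In the arXiv text, whose numbering I follow, it has four steps.

1. Concatenate the words $w_{2^j}$.
2. Single out the loops that do not enlarge the inverted orbit, and study the effect of erasing one.
3. Erase all such loops by an infinite recursive algorithm (their Lemma 5.2). One must check that the algorithm is well defined, preserves inverted orbit growth, and leaves no such loop.
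4. Branch wherever the inverted orbit of the resulting word grows, argue that this breaks all remaining loops, and compute the IBN by max-flow min-cut.

### What is new

We keep two ideas of Amir and Yang: dyadic concatenation, and branching at unused lamps. **Steps 2 and 3, and all analysis of loops, disappear.**

Those steps are needed in [AY] because the branch points are read off the final word, whose inverted orbit must therefore be controlled. We fix the branch points first and join consecutive ones by arbitrary geodesics of $G$. It does not matter which lamps these geodesics see, or whether they cross one another. The result is a tree because each of its vertices can be decoded from its value in $W$.

Section 2 is the entire proof. Sections 3 and 4 contain two further results, new to my knowledge, which are not needed for it.

## 2. Proof of Theorem 1

**The branch points.** Walk in $G$ from $h_0=1$ along the infinite word $w_1w_2w_4w_8\cdots$, and let $h_t$ be the position at time $t$. Let $0=t_1<t_2<\cdots$ be the times at which $\ell(h_t)$ takes a new value, and put $p_k=h_{t_k}$.

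If a block $s_1\cdots s_m$ is read starting at time $r$, then
$$\ell(h_{r+i-1})=(x_0s_i\cdots s_m)\,h_{r+m}^{-1}\qquad(1\le i\le m).$$
So the walk sees a translate of the inverted orbit of each block. The block $w_{2^j}$ ends at time $2^{j+1}-1$, and hence
$$\#\{k:\ t_k<2^{j+1}\}\ \ge\ c\,2^{j\alpha}\qquad(j\ge0).\tag{1}$$
In particular the sequence $(p_k)$ is infinite.

**The tree.** Let $u_k$ be a shortest word over $S_G^{\pm1}$ representing $p_k^{-1}p_{k+1}$, so that $|u_k|\le t_{k+1}-t_k$. Fix distinct $a,b\in S_A$. Let $T$ be the tree of all finite prefixes of the infinite words
$$z_1u_1\,z_2u_2\,z_3u_3\cdots,\qquad z_i\in\{a,b\},$$
each prefix being joined to its one-letter extensions. It is spherically symmetric: vertices have two children at the depths $d_k=\sum_{i<k}(1+|u_i|)$, and one child at all other depths.

A nonempty word of $T$ has the form $z_1u_1\cdots z_kv$, where $v$ is a prefix of $u_k$. Its value in $W$ is $(f,p_kv)$, where
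$$f(\ell(p_i))=z_i\quad(1\le i\le k),\qquad f=1\ \text{ elsewhere}.$$
The lamps $\ell(p_i)$ are distinct and $z_i\ne1$. Thus $f$ is nontrivial, and it determines $k$ and $z_1,\dots,z_k$. Then $p_kv$ determines $v$, because distinct prefixes of a shortest word represent distinct elements. So evaluation $T\to W$ is injective. It sends edges to edges, and therefore embeds $T$ in the Cayley graph.

**The count.** We have $d_k\le(k-1)+t_k\le2t_k$. Given $n\ge4$, choose $j$ with $2^{j+2}\le n<2^{j+3}$. Then (1) gives
$$\#E_n=2^{\#\{k:\ d_k<n\}}\ \ge\ 2^{\,c(n/8)^\alpha}.$$
So for $0<\lambda<\alpha$ there is a constant $M$ with $1/\#E_n\le M\exp(-n^\lambda)$ for all $n$.

Choose a random ray by moving to a uniformly chosen child at each step. It uses a given edge $e$ with probability $1/\#E_{|e|}$, and it meets every cutset $\pi$. The union bound gives
$$1\ \le\ \sum_{e\in\pi}\frac1{\#E_{|e|}}\ \le\ M\sum_{e\in\pi}\exp(-|e|^\lambda).\tag{2}$$
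Hence $\operatorname{IBN}(T)\ge\alpha$. $\qquad\blacksquare$

Estimate (2) is the standard equal-splitting argument for spherically symmetric trees; see [LP, Chapter 3].

## 3. Complement: one lamp generator is enough

The hypothesis $\#S_A\ge2$ excludes the classical lamp group $A=\mathbb Z/2\mathbb Z$. The decoding argument and the pigeonhole principle remove it.

**Theorem 2.** *Theorem 1 holds with "$\#S_A\ge2$" replaced by "$A$ is nontrivial".*

*Proof.* Fix $a\in S_A$, and keep $t_k$ and $p_k$ from Section 2. By (1), $t_k\le Ck^{1/\alpha}$ for some constant $C$.

Well-order $S_G^{\pm1}$, and let $[g]$ be the lexicographically first shortest word for $g\in G$. Every prefix of such a word is again of this form. For a nonempty finite set $I=\{i_1<\dots<i_r\}$ of positive integers, put
$$R(I)=[p_{i_1}^{-1}p_{i_2}]\,a\,[p_{i_2}^{-1}p_{i_3}]\,a\cdots[p_{i_{r-1}}^{-1}p_{i_r}]\,a .$$
Then $|R(I)|\le2t_{\max I}$. The word $R(I)$ together with $\min I$ determines $I$, since the points $p_i$ are distinct.

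Let $U$ consist of the empty word and all words $aR(I)[g]$ with $\min I=1$ and $g\in G$. This set is closed under taking prefixes. The value of $aR(I)[g]$ in $W$ is $(f,p_{\max I}\,g)$, where $f$ has support $\{\ell(p_i):i\in I\}$. This value is nontrivial and determines $I$ and then $g$. So the prefix tree $U$ embeds in the Cayley graph.

Put $m_j=1+\lfloor Kj\log_2j\rfloor$ for $j\geq 1$, where $K$ is a large constant. The number of sets $I$ with $\min I=m_j$ and $\max I=m_{j+1}$ is
$$2^{m_{j+1}-m_j-1}\ \ge\ (j+1)^K/4 .$$
For these sets, $|R(I)|$ is a positive integer at most $2C\big(2K(j+1)^2\big)^{1/\alpha}$. For large $K$ there are more sets than possible lengths, simultaneously for all $j\ge1$. So two of the sets give distinct words $R_j,R_j'$ of equal length.

Let $T$ be the tree of prefixes of the words
$$aZ_1Z_2Z_3\cdots,\qquad Z_j\in\{R_j,R_j'\}.$$
It lies in $U$, since $R(I)R(J)=R(I\cup J)$ when $\max I=\min J$. Because $|R_j|=|R_j'|$, it is spherically symmetric, with exactly one binary splitting in each stage $j$.

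The first $j$ stages end at depth at most $1+2t_{m_{j+1}}=O\big((j\log j)^{1/\alpha}\big)$. Hence for every $\lambda<\alpha$ we have $\#E_n\ge\exp(n^\lambda)$ for all large $n$. Now (2) applies. $\qquad\blacksquare$

## 4. Complement: the firefighting threshold of every group

In the firefighter game, a finite set of vertices is initially burning. In round $n\ge1$ the player protects at most $b_n$ non-burning vertices, and then the fire spreads to all unprotected neighbours of burning vertices. Both states are permanent.

Let $\lambda_c$ be the infimum of those $\gamma>0$ for which some budget $b_n=C\exp(n^\gamma)$ allows every finite initial fire to be confined to a finite set. In a Cayley graph, let $B(r)$ be the ball of radius $r$ about the identity, and put
$$V(r)=\#B(r),\qquad \beta=\liminf_{n\to\infty}\frac{\log\log V(n)}{\log n}.$$

Amir and Yang combined Theorem 1 with a theorem about firefighting on trees. They obtained $\lambda_c=\beta$ for the Bartholdi–Erschler wreath products over the first Grigorchuk group with $3\le\#A<\infty$ [AY, Corollary 6.2]. For general groups, Amir, Baldasso and Kozma [ABK, Theorem 2] proved $\lambda_c\ge\beta/(1+\beta)$.

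**Theorem 3.** *For every infinite group and every finite generating set, $\lambda_c=\beta$.*

The proof applies dyadic concatenation to random words. Averaging over a ball is the idea behind the isoperimetric inequality of Coulhon and Saloff-Coste [CS]. Large families of paths are used against firefighters in [ABGK].

*Proof.* Let $\gamma>\beta$, and suppose the initial fire lies in $B(R)$. There are arbitrarily large $N$ with $V(N)\le\exp((N-R)^\gamma)$. Protecting the sphere of radius $N$ in round $N-R$ confines the fire. Thus $\lambda_c\le\beta$.

Now let $0<\gamma<\beta$ and $b_n=C\exp(n^\gamma)$. For $j\ge0$, choose $\xi_j$ uniformly in $B(2^j)$, independently. By a fixed rule, write $\xi_j$ as a word of length exactly $2^j$, padding with identity letters. Concatenate these words, and let $Y_n$ be the product of the first $n$ letters.

For $2^{j+1}\le n<2^{j+2}$ we have $Y_n=\xi_0\cdots\xi_j\,\eta$, where $\eta$ depends only on $\xi_{j+1}$. Conditionally on all the $\xi_i$ with $i\ne j$, the point $Y_n$ is therefore uniform on a set of size $V(2^j)$. Hence
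$$\mathbb P(Y_n=y)\le 1/V(n/4)\qquad\text{for all } y \text{ and all } n\ge2.\tag{3}$$

Since $\gamma<\beta$, we can choose an integer $R\ge1$ with
$$\sum_{n>R}\frac{nb_n}{V(n/4)}<1.$$
Set $B(R)$ on fire and fix any strategy. The set $P_n$ protected by round $n$ does not depend on the random path, and $\#P_n\le nb_n$. By (3), the event
$$\mathcal E=\{Y_n\notin P_n\text{ for all }n>R\}$$
has positive probability.

On $\mathcal E$, the vertex $Y_n$ is burning after round $n$, for every $n$. For $n\le R$ this holds because $Y_n\in B(R)$. For $n>R$ it follows by induction, because $Y_n$ is unprotected and is equal or adjacent to $Y_{n-1}$.

If the set $Z$ of vertices that ever burn were finite, then (3) would give
$$\mathbb P(\mathcal E)\le\mathbb P(Y_n\in Z)\le\#Z/V(n/4)\longrightarrow0,$$
a contradiction. Thus $\lambda_c\ge\beta$. $\qquad\blacksquare$

For the first Grigorchuk group itself, Erschler and Zheng [EZ] proved that
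$$\lim_{n\to\infty}\frac{\log\log V(n)}{\log n}=\frac{\log2}{\log\rho}\approx0.7674,$$
where $\rho$ is the positive root of $x^3-x^2-2x-4$. By Theorem 3, this number is its firefighting threshold. This gives a negative answer to the question in [ABK] of whether $O(\exp(n^{1/2+\varepsilon}))$ firefighters suffice for every $\varepsilon>0$.
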